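\documentclass[11pt, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\setlist[enumerate]{leftmargin=22pt, topsep=2pt, label=\upshape(\arabic*)}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sig}{\ensuremath{\Sigma^1_1}}
\newcommand{\Pii}{\ensuremath{\Pi^1_1}}
\newcommand{\Del}{\ensuremath{\Delta^1_1}}
\newcommand{\SD}{$\Sigma\Delta$\nobreakdash-topology}
\newcommand{\restr}{{\restriction}}
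\newcommand{\conc}{{}^\frown}
\newcommand{\Set}[2]{\{\,#1\mid #2\,\}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Invariant uniformization and $K_\sigma$ sections]{A note on invariant uniformization\\ for sets with $K_\sigma$ sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E15; Secondary: 03E17, 54C65, 54H05}

\begin{abstract}
\ \par
\begin{itemize}[label={$\scriptstyle\bullet$}, leftmargin=9pt, topsep=0pt, itemsep=0pt]
\item We prove a dichotomy for the invariant uniformization of Borel sets with $K_\sigma$ sections, solving a problem of Kechris and Wolman. Every failure comes from eventual difference on a product of finite sets.
\item In Sami's $\Sigma\Delta$-topology the domain splits into two clopen parts. The first carries a continuous invariant uniformization; on the second, every attempt fails generically. Hence a $\Delta^1_1$ set with a Borel invariant uniformization has a $\Delta^1_1$ one.
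\item No obstruction is minimal, and the least size of a basis of obstructions is the dominating number $\mathfrak d$.
\end{itemize}
\end{abstract}

\maketitle

The Arsenin--Kunugui theorem asserts: \emph{a Borel set $P\subseteq X\times Y$, with $X$ and $Y$ Polish, whose sections $P_x$ are nonempty and $K_\sigma$ has a Borel uniformization}. Suppose now that $P$ is \emph{invariant} for an equivalence relation $E$ on $X$, that is, $P_x=P_{x'}$ whenever $x\,E\,x'$. One then wants a uniformizing function which is invariant too, that is, constant on $E$-classes.

For Borel $E$, Kechris and Wolman \cite{KW} showed that every such $P$ has one exactly when $E$ is smooth. They went on to study the question for a single $P$. When the sections are countable, it is answered by a dichotomy of Ben Miller, with one canonical obstruction built from $E_0$; they reproved it, and made it effective \cite[\S\S1.2--1.3]{KW}. When the sections are large, in measure or in category, they showed that no such dichotomy exists: the problem is $\boldsymbol\Sigma^1_2$-complete, already for $F_\sigma$ sections of positive measure in the Baire space. The remaining classical case was left as an open problem \cite[\S1.3]{KW}: \emph{is there a dichotomy, or an anti-dichotomy, for $K_\sigma$ sections}?

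\smallskip
We show that there is a dichotomy, even for analytic $E$. For a sequence $k=(k_n)$ of integers $\ge2$, let $X_k=\prod_n k_n$, write $E_0$ for eventual equality on $X_k$, and set
\[
D_k=\Set{(a,b)\in X_k\times X_k}{a(n)\neq b(n)\text{ for almost all }n}.
\]
This set is $E_0$-invariant, has nonempty $K_\sigma$ sections, and has no invariant Borel uniformization. We prove that \emph{these examples account for every failure}. In contrast with the countable case, \emph{no countable list of $K_\sigma$ examples will do}.

The method comes from Sami's proof of Silver's theorem \cite{Sami}. He replaces the Gandy--Harrington topology by a Polish one, in which nonempty \Sig\ sets are still nonmeager. He then removes the union of all the \Del\ sets that pose no problem, observes that this union is clopen, and argues by category on what is left. We do the same with uniformizations. The new step is a compactness argument, which turns the failure of uniformization into finite configurations inside single $E$-classes.\footnote{The passage from such configurations to a continuous map follows the pattern of \cite{HKL} and of the $\mathbb G_0$ dichotomy \cite{KST}. Configurations of growing size also appear in the dichotomy of Raghavan and Xiao \cite{RX} for dichromatic numbers.}

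\smallskip
In \S\ref{sec:top} we recall the \SD\ and draw two consequences of its basic properties. In \S\ref{sec:main} we prove the decomposition theorem, and then the dichotomy. In \S\ref{sec:basis} we compute the size of a basis, and show that the dichotomy does not extend to quotients of $Y$.

\section{\texorpdfstring{\Sig\ sets in the \SD}{Analytic sets in the Sigma-Delta topology}}\label{sec:top}

We write $\cN=\omega^\omega$ and $\cC=2^\omega$, and $N_s\subseteq\cC$ for the cylinder of $s\in2^{<\omega}$. The classes \Sig, \Pii, \Del\ are lightface, and everything relativizes to a real parameter. From effective descriptive set theory \cite{Moschovakis} we use separation, the standard \Pii\ coding of \Del\ sets, and \emph{\Del\ selection}: a \Pii\ relation which assigns at least one integer to each argument contains the graph of a \Del\ function. For classical facts see \cite{Kechris}.

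\begin{definition}[Sami]
The \SD\ $\cS$ on $\cN$ has as a basis those \Sig\ sets which are intersections of \Del\ sets.
\end{definition}

\begin{theorem*}[Sami {\cite[\S1]{Sami}}]
\ \par
\begin{enumerate}
\item $\cS$ is a Polish topology, finer than the standard one.
\item A \Pii\ set which is a union of \Del\ sets is clopen, and \Del\ functions are continuous.
\item \Sig\ sets have the Baire property, and the nonempty ones are nonmeager.
\end{enumerate}
\end{theorem*}

\begin{notation*}
For $U$ finite and nonempty, $\cN^U$ is recursively homeomorphic to $\cN$, so it has its own \SD\ $\cS_U$. We write $\cS_2$ in the case of $\cN^2$. The projections $(\cN^U,\cS_U)\to(\cN,\cS)$ are continuous.
\end{notation*}

\begin{lemma}\label{lem:gdelta}
Every \Sig\ set $S\subseteq\cN^2$ has a subset $S^*$ which is $G_\delta$ for $\cS_2$ and meets every nonempty \Sig\ subset of $S$.
\end{lemma}

\begin{proof}
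By the Baire property, $S$ is the union of a $G_\delta$ set $S^*$ and a meager set. No nonempty \Sig\ set is included in the latter.
\end{proof}

The next lemma is \cite[Proposition 1.5]{Sami}, for tuples in place of pairs.

\begin{lemma}\label{lem:tuples}
If $C\subseteq\cN$ is $\cS$-comeager, then $C^U$ meets every nonempty \Sig\ subset of $\cN^U$.
\end{lemma}

\begin{proof}
Shrink $C$ to a dense $G_\delta$. For $u\in U$, the set $\Set{\bar x}{x_u\in C}$ is $G_\delta$ for $\cS_U$. It is also dense: the $u$-th projection of a nonempty basic open set is nonempty and \Sig, so it meets $C$. Thus $C^U$ is comeager, and meets every nonmeager set.
\end{proof}

\section{\texorpdfstring{Invariant sets with $K_\sigma$ sections}{Invariant sets with K-sigma sections}}\label{sec:main}

Until Theorem \ref{thm:dichotomy}, we fix a \Sig\ equivalence relation $E$ on $\cN$, and an invariant \Del\ set $P\subseteq\cN\times\cC$ with nonempty $K_\sigma$ sections. We need the effective form of Saint Raymond's decomposition of such sets.

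\begin{theorem*}[see {\cite[\S4F]{Moschovakis}, \cite[\S2.1]{KW}}]
There are \Del\ functions $K_n$, from $\cN$ to the space of compact subsets of $\cC$, such that $P_x=\bigcup_nK_n(x)$ for all $x$.
\end{theorem*}

Taking finite unions, we arrange that $K_n(x)\subseteq K_{n+1}(x)$. For each $n$, the relation $N_s\cap K_n(x)=\varnothing$ is \Del\ in $(s,x)$. The functions $K_n$ need not be invariant, and this is the whole difficulty. We begin with a way of producing invariant functions.

\begin{lemma}\label{lem:select}
Let $B\subseteq2^{<\omega}\times\cN$ be \Sig, with invariant sections $B_s$, and suppose that $\bigcap_{s\in2^m}B_s=\varnothing$ for every $m$. There is an invariant \Del\ function $f:\cN\to\cC$ such that, for all $x$, every initial segment of $f(x)$ has an extension $s$ with $x\notin B_s$.
\end{lemma}

\begin{proof}
Recall from \cite{HKL} that disjoint invariant \Sig\ sets are separated by an invariant \Del\ set. Indeed, separate them, saturate the separating set, separate again, and so on. Separation being uniform in the indices, the union of the $\omega$ stages is \Del.

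Fix $m$. Replace the sets $B_s$, $s\in2^m$, one at a time by invariant \Del\ supersets, separating each from the current intersection of the others. The whole intersection remains empty. Send $x$ to the first $s$ whose enlarged set omits $x$. This gives an invariant \Del\ function $g:\cN\to2^m$ with $x\notin B_{g(x)}$ for all $x$.

That an integer codes such a function is a \Pii\ property of the integer and of $m$. By \Del\ selection, we may choose such functions $g_m$ so that $(m,x)\mapsto g_m(x)$ is \Del. The strings which are initial segments of infinitely many $g_m(x)$ form a nonempty tree without terminal nodes. Let $f(x)$ be its leftmost branch.
\end{proof}

\begin{remark*}
Let $K\subseteq\cN\times\cC$ be a \Del\ set with compact sections, not necessarily invariant, such that the sections over each $E$-class have a common point. Taking for $B_s$ the saturation of $\Set{x}{N_s\cap K_x=\varnothing}$, we get an invariant \Del\ uniformization of $K$. For $K_\sigma$ sections this is false, even with $E$ smooth \cite[\S1.3]{KW}.
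\end{remark*}

\begin{definition}
Let $H$ be the set of $x\in\cN$ such that $f(x)\in P_x$ for some invariant \Del\ function $f:\cN\to\cC$. Let $Z=\cN-H$.
\end{definition}

Since $E$ is \Sig, the codes of invariant \Del\ functions form a \Pii\ set, and so $H$ is \Pii. It is also the union of the invariant \Del\ sets $\Set{x}{f(x)\in P_x}$. Thus $H$ and $Z$ are invariant and $\cS$-clopen, and $Z$ is \Sig.

Call a tuple \emph{linked} if its entries belong to $Z$ and are pairwise $E$-equivalent. The linked tuples in $\cN^U$ form a \Sig\ set.

\begin{lemma}\label{lem:kernel}
Let $R\subseteq\cN^U$ be a nonempty \Sig\ set of linked tuples, and let $n<\omega$. For all large enough $m$ there are tuples $\bar x^s\in R$, $s\in2^m$, all with entries in the same $E$-class, such that
\[
N_s\cap K_n(x^s_u)=\varnothing\qquad\text{for all }s\in2^m\text{ and }u\in U.
\]
\end{lemma}

\begin{proof}
For $\bar x\in R$, set $K(\bar x)=\bigcup_uK_n(x_u)$. Let $B_s$ be the set of points equivalent to the entries of some $\bar x\in R$ with $N_s\cap K(\bar x)=\varnothing$. These sets are invariant, and \Sig\ uniformly in $s$. The conclusion holds for $m$ just in case $\bigcap_{s\in2^m}B_s\neq\varnothing$. As $B_s$ grows with $s$, it is enough to find one such $m$.

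Suppose there is none, and let $f$ be given by Lemma \ref{lem:select}. Take $\bar x\in R$, and an entry $x$ of it. Whenever $x\notin B_s$, the cylinder $N_s$ meets $K(\bar x)$. Hence every neighborhood of $f(x)$ meets the compact set $K(\bar x)$, and $f(x)\in K(\bar x)$. But $K(\bar x)\subseteq P_x$, because $P$ is invariant. So $x\in H$, contrary to $\bar x$ being linked.
\end{proof}

This already gives the counterpart of Sami's decomposition theorem.

\begin{theorem}\label{thm:decomp}
For the topology $\cS$, the decomposition $\cN=H\oplus Z$ has the following properties.
\begin{enumerate}
\item Over $H$, the set $P$ has a continuous invariant uniformization. If $Z=\varnothing$, it has a \Del\ invariant uniformization.
\item If $f:Z\to\cC$ is invariant and Baire measurable, then $\Set{x\in Z}{f(x)\in P_x}$ is meager.
\end{enumerate}
\end{theorem}

\begin{proof}
1.\enskip List the invariant \Del\ functions as $f_0,f_1,\dots$. For $x\in H$, set $f(x)=f_i(x)$, where $i$ is least with $f_i(x)\in P_x$. This index is invariant and locally constant, so $f$ is invariant and continuous.

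If $Z=\varnothing$, \Del\ selection assigns to each $x$ a code of an invariant \Del\ function whose value at $x$ is in $P_x$. The codes used form a \Sig\ subset of the \Pii\ set of all codes of invariant \Del\ functions. By separation, there is a \Del\ set of codes between the two. Define $f$ as before, listing only these codes; it is \Del.

\smallskip\noindent
2.\enskip Otherwise there are $n$, a nonempty basic open set $A\subseteq Z$, and a comeager set $C$, such that $f(x)\in K_n(x)$ for all $x\in A\cap C$. Apply Lemma \ref{lem:kernel} to $A$, with $U$ a singleton. For some $m$, there is a linked tuple $(x_s)_{s\in2^m}$ of points of $A$ with $N_s\cap K_n(x_s)=\varnothing$ for all $s$. Such tuples form a \Sig\ set, so by Lemma \ref{lem:tuples} one of them has all its entries in $C$. Let $y$ be the common value of $f$ on these entries, and $s=y\restr m$. Then $y\in N_s\cap K_n(x_s)$, a contradiction.
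\end{proof}

\begin{corollary}\label{cor:effective}
If $P$ has a Borel invariant uniformization, it has a \Del\ one.
\end{corollary}

\begin{proof}
By (2), the open set $Z$ is meager, hence empty. Apply (1).
\end{proof}

The same holds for $P\subseteq\cN\times\cN$, through a recursive embedding of $\cN$ into $\cC$. Relativize, and recall that existential quantification over $\Del(p)$ preserves \Pii. It follows that, among codes for pairs $(E,P)$ with $K_\sigma$ sections, \emph{having a Borel invariant uniformization is a \Pii\ property}. So the $\boldsymbol\Sigma^1_2$-completeness found in \cite{KW} for large sections does not occur here.

\smallskip
We now extract the obstruction from $Z$. A \emph{homomorphism} between equivalence relations sends equivalent points to equivalent points. An \emph{embedding} is an injective homomorphism which also preserves inequivalence.

\begin{proposition}\label{prop:fusion}
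Suppose $Z\neq\varnothing$. There are integers $m_n\ge1$, and a homomorphism $\pi:\prod_n2^{m_n}\to\cN$ from $E_0$ to $E$, continuous for the standard topologies, such that
\[
N_{a(n)}\cap K_n(\pi(a))=\varnothing\qquad\text{for all }a\text{ and }n.
\]
\end{proposition}

\begin{proof}
Let $E^*\subseteq E$ be given by Lemma \ref{lem:gdelta}, and let $d$ be a complete metric on $E^*$ compatible with $\cS_2$. Say that a nonempty \Sig\ set $S\subseteq E$ is \emph{$n$-small} if $S\cap E^*$ has $d$-diameter at most $2^{-n}$, and $(x\restr n,x'\restr n)$ is the same for all $(x,x')\in S$. Every nonempty \Sig\ set $S\subseteq E$ has an $n$-small subset: intersect $S$ with a small basic neighborhood of a point of $S\cap E^*$.

We define $m_n$, the index sets $U_n=\prod_{i<n}2^{m_i}$, and nonempty \Sig\ sets $R_n\subseteq\cN^{U_n}$ of linked tuples, so that:
\begin{enumerate}[label=\upshape(\alph*)]
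\item for $u,v\in U_n$, the set $R_n^{u,v}=\Set{(x_u,x_v)}{\bar x\in R_n}$ is $n$-small;
\item if $\bar x\in R_{n+1}$ and $s\in2^{m_n}$, then $(x_{u\conc s})_{u\in U_n}\in R_n$, and $N_s\cap K_n(x_{u\conc s})=\varnothing$ for all $u\in U_n$.
\end{enumerate}
Any nonempty \Sig\ set of linked tuples can be shrunk to satisfy (a), by treating the pairs $(u,v)$ in turn. As $U_0$ is a singleton, we obtain $R_0$ by shrinking $Z$. Given $R_n$, Lemma \ref{lem:kernel} provides $m_n\ge1$ for which some linked tuple in $\cN^{U_{n+1}}$ has the property in (b). These tuples form a \Sig\ set, which we shrink to $R_{n+1}$.

Let $a\in\prod_n2^{m_n}$. By (a), the string $x_{a\restr n}\restr n$ does not depend on $\bar x\in R_n$. By (b), these strings extend one another. Let $\pi(a)$ be their union; $\pi$ is continuous.

Suppose that $a$ and $b$ agree from $n_0$ on. By (b), the sets $R_n^{a\restr n,\,b\restr n}$, $n\ge n_0$, decrease. Pick in each of them a point of $E^*$. By (a), these points form a $d$-Cauchy sequence, so they $\cS_2$-converge to a point of $E^*$. The limit can only be $(\pi(a),\pi(b))$. Thus $\pi(a)\,E\,\pi(b)$.

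Finally, take $b=a$. Then $\pi(a)$ is the $\cS$-limit of points of the form $x_{a\restr j}$, with $\bar x\in R_j$. For $j>n$, these lie in $\Set{x}{N_{a(n)}\cap K_n(x)=\varnothing}$, by (b). This set is \Del, hence $\cS$-closed, so it contains $\pi(a)$.
\end{proof}

\begin{theorem}[The dichotomy]\label{thm:dichotomy}
Let $X$ and $Y$ be nonempty Polish spaces, $E$ an analytic equivalence relation on $X$, and $P\subseteq X\times Y$ an invariant Borel set with nonempty $K_\sigma$ sections. Exactly one of the following holds.
\begin{enumerate}
\item $P$ has an invariant Borel uniformization.
\item For some $k$, there are a continuous embedding $\pi:X_k\to X$ of $E_0$ into $E$, and a Borel map $\varphi:Y\to X_k$, such that
\[
(\pi(a),y)\in P\ \Longrightarrow\ (a,\varphi(y))\in D_k.\tag{$*$}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Observe that for each $b\in X_k$ the set $\Set{a}{(a,b)\in D_k}$ is meager. An $E_0$-invariant Borel function on $X_k$ is constant on a comeager set, so it cannot uniformize $D_k$. If $f$ witnessed (1) and $\pi,\varphi$ witnessed (2), then $\varphi\circ f\circ\pi$ would do just that. Hence the two cases exclude each other.

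\smallskip\noindent
--\enskip\emph{If \textup{(1)} fails, then \textup{(2)} holds with a continuous homomorphism $\pi$.} View $Y$ as a subspace of the Hilbert cube. Let $q$ map $\cC$ continuously onto the cube, and let $r:Y\to\cC$ be Borel with $q(r(y))=y$. Let $\psi$ map $\cN$ continuously onto $X$. Pull $E$ back by $\psi$ to $\tilde E$, and $P$ back by $\psi\times q$ to $\tilde P$. The sections of $\tilde P$ are nonempty and $K_\sigma$. Relative to some parameter, $\tilde E$ is \Sig\ and $\tilde P$ is \Del, so the preceding results apply to them.

If $\tilde f$ is an invariant Borel uniformization of $\tilde P$, it is constant on the fibers of $\psi$. So $q\circ\tilde f=f\circ\psi$ for some $f$. This $f$ has an analytic graph, hence is Borel, and it witnesses (1). As (1) fails, $Z\ne\varnothing$, by Theorem \ref{thm:decomp}.

Let $(m_n)$ and $\tilde\pi$ be given by Proposition \ref{prop:fusion}. Let $k_n$ be the number of binary strings of length $m_n$, and identify these strings with the integers below $k_n$. Set $\pi=\psi\circ\tilde\pi$, and $\varphi(y)(n)=r(y)\restr m_n$. If $(\pi(a),y)\in P$, then $r(y)\in K_n(\tilde\pi(a))$ for almost all $n$, and for these $n$ we have $r(y)\notin N_{a(n)}$. This is $(*)$.

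\smallskip\noindent
--\enskip\emph{The homomorphism can be made an embedding.} Let $E'$ be the pullback of $E$ by $\pi$. If $y\in P_{\pi(a)}$, then by $(*)$ every member of the $E'$-class of $a$ is eventually different from $\varphi(y)$. So the classes of $E'$ are meager, and $E'$ is meager by the Kuratowski--Ulam theorem. Cover it by closed nowhere dense sets $F_0\subseteq F_1\subseteq\cdots$, where $F_0$ includes the closed set $\Set{(a,b)}{\pi(a)=\pi(b)}$.

Choose $0=n_0<n_1<\cdots$, and for $i<k_{n_j}$ a word $w_j^i\in\prod_{n_j\le n<n_{j+1}}k_n$ beginning with $i$, as follows. Whenever $i\neq i'$ and $u,v\in\prod_{n<n_j}k_n$, no pair in $F_j$ extends $(u\conc w_j^i,\,v\conc w_j^{i'})$. For each $j$ these are finitely many requirements, and each is met by lengthening two of the words. The words are then padded to a common length.

Set $l_j=k_{n_j}$, and define $\rho:X_l\to X_k$ by $\rho(a)=w_0^{a(0)}\conc w_1^{a(1)}\conc\cdots$. It is continuous and preserves $E_0$. If $a(j)\neq b(j)$, then $(\rho(a),\rho(b))\notin F_j$. One such $j$ gives $\pi(\rho(a))\neq\pi(\rho(b))$, and infinitely many give $(\rho(a),\rho(b))\notin E'$. So $\pi\circ\rho$ is an embedding. Since $\rho(a)(n_j)=a(j)$, condition $(*)$ holds for $l$, $\pi\circ\rho$ and the map $y\mapsto(\varphi(y)(n_j))_j$.
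\end{proof}

\begin{remark*}
When $P$ has countable sections, the larger relation $P_{\pi(a)}\cap P_{\pi(b)}\neq\varnothing$ is also meager, and may replace $E'$ in the last step. Restricting to $2^\omega\subseteq X_l$, we get an embedding of $E_0$ along which inequivalent points have disjoint sections. This is the main clause of Miller's dichotomy.
\end{remark*}

\section{Counting the obstructions}\label{sec:basis}

The sequence $k$ in Theorem \ref{thm:dichotomy} depends on $P$. We now show that this cannot be avoided, whatever $K_\sigma$ examples are used in place of the sets $D_k$.

\begin{definition}
An \emph{obstruction} is a pair $(E,P)$, as in Theorem \ref{thm:dichotomy}, with no invariant Borel uniformization. Write $(E',P')\preceq(E,P)$ if there are a Borel homomorphism $\pi$ from $E'$ to $E$, and a Borel map $\varphi$, such that
\[
(\pi(x),y)\in P\ \Longrightarrow\ (x,\varphi(y))\in P'.
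\]
A \emph{basis} is a family of obstructions such that every obstruction lies above one of its members.
\end{definition}

The relation $\preceq$ is transitive, and the obstructions $O_k=(E_0,D_k)$ form a basis by Theorem \ref{thm:dichotomy}. Faster sequences give lower obstructions.

\begin{lemma}\label{lem:monotone}
If $k_n\le l_n$ for almost all $n$, then $O_l\preceq O_k$.
\end{lemma}

\begin{proof}
Let $\pi(a)(n)=a(n)\bmod k_n$, and $\varphi(b)(n)=b(n)\bmod l_n$. If $k_n\le l_n$ and $a(n)=\varphi(b)(n)$, then $a(n)=b(n)<k_n$, so $\pi(a)(n)=b(n)$.
\end{proof}

\begin{remark*}
Likewise, eventual difference on $\omega^\omega$, taken with eventual equality, lies below every $O_k$. It has no invariant Borel uniformization, by the same category argument. So alternative (2) can be expressed by a single example, if we accept homomorphisms, and an example whose sections are only $F_\sigma$.
\end{remark*}

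The next lemma goes in the other direction.\footnote{Its pigeonhole step is modeled on the ``bigness'' arguments of creature forcing, which serve to separate cardinal invariants of this kind; see Kellner and Shelah \cite{KS}. No forcing is needed here.}

\begin{lemma}\label{lem:growth}
For every $k$ there is a nondecreasing $h:\omega\to\omega$ with the following property. If $l$ is nondecreasing and $O_k\preceq O_l$, then $l_{j+1}\le h(l_0\cdots l_j)$ for almost all $j$.
\end{lemma}

\begin{proof}
Set $p(c)=k_0\cdots k_{c-1}$ and $h(c)=p(c+c^{p(c)})$. Let $\pi:X_k\to X_l$ and $\varphi:X_l\to X_k$ witness $O_k\preceq O_l$. Write $c_j=l_0\cdots l_j$, and let $I_j$ be the interval of length $c_j^{\,p(c_j)}$ which begins at $c_j$. Suppose that $J_0=\Set{j}{l_{j+1}>h(c_j)}$ is infinite.

We first find an infinite $J\subseteq J_0$, with the intervals $I_j$, $j\in J$, pairwise disjoint, and a point $a_*\in X_k$, such that $\pi$ is continuous on the compact set
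\[
W=\Set{a\in X_k}{a\text{ agrees with }a_*\text{ outside }\textstyle\bigcup_{j\in J}I_j}.
\]
Indeed, $\pi$ is continuous on the intersection of some dense open sets $G_i$. At step $i$, with $a_*$ defined below $M$, define it on an interval $[M,M')$ so that every point which agrees with it there belongs to $G_i$. Then put into $J$ some $j\in J_0$ with $c_j\ge M'$, and extend $a_*$ arbitrarily to the end of $I_j$.

On $W$, the string $\pi(a)\restr(j+1)$ depends on finitely many coordinates of $a$, by uniform continuity. Thin out $J$, shrinking $W$ accordingly, so that the interval following $I_j$ always begins beyond these coordinates. Now, for $j\in J$ and $a\in W$, the string $\pi(a)\restr(j+1)$ is determined by $a\restr c_j$ and $a\restr I_j$.

Fix $j\in J$. Each $v\in V_j=\prod_{n\in I_j}k_n$ thus defines a function
\[
a\restr c_j\longmapsto\pi(a)\restr(j+1)\qquad(a\in W,\ a\restr I_j=v),
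\]
which we call its color. There are at most $c_j^{\,p(c_j)}=|I_j|$ colors, so we may name them by elements of $I_j$. We claim that some color class $Q_j$ is such that \emph{every $w\in V_j$ agrees at some coordinate with some member of $Q_j$}. If not, choose for each $n\in I_j$ a word $w_n$ which differs everywhere from each word of color $n$. The word $v$ defined by $v(n)=w_n(n)$ then has no color.

Let $W'=\Set{a\in W}{a\restr I_j\in Q_j\text{ for all }j\in J}$, and let $j<j'$ be consecutive in $J$. For $a\in W'$, the string $\pi(a)\restr(j'+1)$ is determined by $a\restr c_{j'}$ alone. Since $a$ agrees with $a_*$ between $I_j$ and $I_{j'}$, it takes at most $h(c_j)$ values. For $j<n\le j'$ we have $l_n\ge l_{j+1}>h(c_j)$, so we may choose $b(n)<l_n$ different from all the $\pi(a)(n)$, $a\in W'$. Set $b(n)=0$ for $n\le\min J$.

Then $(\pi(a),b)\in D_l$ for all $a\in W'$, and so $\varphi(b)$ is eventually different from every member of $W'$. But by the claim, some $a\in W'$ agrees with $\varphi(b)$ somewhere in each $I_j$, $j\in J$. This is a contradiction.
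\end{proof}

Recall that $\mathfrak d$ is the least size of a family in $\omega^\omega$ such that every function is eventually dominated by one of its members. It is uncountable.

\begin{theorem}\label{thm:basis}
The least size of a basis is $\mathfrak d$, and no obstruction is minimal for $\preceq$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:monotone}, the $O_k$ with $k$ in a dominating family form a basis.

Now take fewer than $\mathfrak d$ obstructions. Below each choose some $O_k$, with its function $h$ from Lemma \ref{lem:growth}. Let $g$ be strictly increasing, and not eventually dominated by any of the functions $c\mapsto h(c\cdot h(c))$. Define $l_0=2$ and $l_{j+1}=g(c_j)$, where $c_j=l_0\cdots l_j$. The sequence $l$ is nondecreasing.

Suppose that $O_k\preceq O_l$ for one of the chosen $k$. For almost all $j$ we have $g(c_j)\le h(c_j)$, and hence $c_{j+1}\le c_j\cdot h(c_j)$. So for large $j$ and $c_j\le c\le c_{j+1}$,
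\[
g(c)\le g(c_{j+1})\le h(c_{j+1})\le h(c\cdot h(c)),
\]
against the choice of $g$. Thus $O_l$ lies above none of the given obstructions, and they do not form a basis.

Finally, let $O$ be an obstruction, with $O_k\preceq O$. Choose $l$ with $O\not\preceq O_l$, as we just did, and let $l'=\max(k,l)$. By Lemma \ref{lem:monotone}, $O_{l'}$ lies below both $O$ and $O_l$. So it is strictly below $O$.
\end{proof}

One more difference with the countable case deserves mention. Miller's dichotomy has a version in which $Y$ carries a countable Borel equivalence relation $F$, the set $P$ is $E\times F$-invariant, and one asks for an \emph{$F$-uniformization}: an $E\times F$-invariant Borel subset of $P$ each of whose sections is a single $F$-class (see \cite[\S1.6]{KW}). For $K_\sigma$ sections this problem is on the other side of the line.

We use a theorem of Todor\v cevi\'c and Vidny\'anszky \cite{TV} about the shift graph, which joins $x\in[\omega]^\omega$ to $x-\{\min x\}$: \emph{the closed sets $C\subseteq[\omega]^\omega$ on which this graph has a Borel $3$-coloring form a $\boldsymbol\Sigma^1_2$-complete set}. (They state it for finite colorings, which is the same by \cite{KST}.)

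\begin{proposition}
There are countable Borel equivalence relations $E$ and $F$ for which it is $\boldsymbol\Sigma^1_2$-hard to decide whether an $E\times F$-invariant Borel set with nonempty $K_\sigma$ sections has an $F$-uniformization.
\end{proposition}

\begin{proof}
Let $E$ be the connectedness relation of the shift graph on $X=[\omega]^\omega$. By the Feldman--Moore theorem, it is induced by a Borel action of a countable group $\Gamma$. Let $\Gamma$ act on $Y=X\times3^\Gamma$ by $g\cdot(x,c)=(gx,\ \gamma\mapsto c(\gamma g))$, and let $F$ be the orbit relation.

Given a closed set $C$, call $(x,c)$ \emph{proper} if $\gamma x\mapsto c(\gamma)$ is a well-defined function on the orbit of $x$, and gives different values to adjacent points of $C$. For each $x$, the set of such $c$ is compact. It is nonempty, since the shift graph has no cycles. So
\[
P^C=\Set{(x,(x',c))}{x\,E\,x'\text{ and }(x',c)\text{ is proper}}
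\]
is an $E\times F$-invariant Borel set with nonempty $K_\sigma$ sections, uniformly in $C$. An $F$-class of proper pairs amounts to an $E$-class together with a $3$-coloring of it which is proper on $C$.

If $P^C$ has an $F$-uniformization, its section at $x$ contains exactly one pair of the form $(x,c_x)$. The map $x\mapsto c_x$ has a Borel graph, and $x\mapsto c_x(1_\Gamma)$ is a Borel $3$-coloring of $C$. Conversely, a Borel $3$-coloring of $C$, extended by $0$ to $X$, defines an $F$-uniformization of $P^C$.
\end{proof}

Lemmas \ref{lem:monotone} and \ref{lem:growth} give one sufficient and one necessary condition for comparing two of our examples, with a wide gap between them. \emph{For which $k$ and $l$ is $O_k\preceq O_l$}?

\end{document}
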